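\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Poly}{\ensuremath{\mathcal{P}}}
\newcommand{\bd}{\ensuremath{\partial}}
\newcommand{\seg}{\overline}

\title{A Simpler and Smaller Structure for Shortest Path Queries\\
between Two Boundary Points of a Polygonal Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bae and Okamoto proved that a polygonal domain with $n$ corners can be
preprocessed in $\tilde{O}(n^5)$ time and space so that the geodesic distance
between two boundary points can be found in $O(\log n)$ time, where
$\tilde{O}$ hides polylogarithmic factors. We give a short proof of their
theorem. Its one geometric step is the triangle inequality applied to two
crossing paths, and it needs neither lower envelopes of surfaces nor
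Davenport--Schinzel sequences. If the standard bound on such sequences is
used, the same structure turns out to have size $O(n^4\log^* n)$. This improves
the known $O(n^{4+\epsilon})$ bound and confirms a conjecture of Bae and
Okamoto.
\end{abstract}

\section{Introduction} \label{sec:intro}

Let $\Poly$ be a polygonal domain, that is, a polygon with holes, and let $n$ be
its number of corners. A \emph{two-point shortest path query} specifies two
points of $\Poly$ and asks for a shortest path in $\Poly$ between them, or for
its length. This paper concerns queries in which both points lie on the boundary
$\bd\Poly$.

Bae and Okamoto~\cite{BO} introduced this problem. Their main theorem gives
$O(\log n)$ query time with $O(n^4\lambda_{66}(n))$ space and
$O(n^4\lambda_{65}(n)\log n)$ preprocessing time, where $\lambda_c(n)\ge n$ is
the length of a longest Davenport--Schinzel sequence of order $c$ over $n$
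symbols. They conjectured that $\tilde{O}(n^4)$ suffices.

We prove their theorem, with the slightly better bounds $O(n^5)$ and
$O(n^5\log n)$, by an elementary argument (Theorem~\ref{thm:main}). Sharpening
one estimate then proves their conjecture (Theorem~\ref{thm:improved}) and
improves their tradeoff between space and query time
(Theorem~\ref{thm:tradeoff}). See Table~\ref{table:summary}. All algorithms are
deterministic, and our arguments assume no general position.

\begin{table}[ht]
\centering\small
\caption{Structures for queries between two boundary points. Here $\epsilon>0$
and $0<\delta\le 1$ are constants.}
\label{table:summary}
\smallskip
\begin{tabular}{|c|c|c|c|}
\hline
Preprocessing time & Space & Query time & Ref.\\
\hline
$O(n^4\lambda_{65}(n)\log n)$ & $O(n^4\lambda_{66}(n))$ & $O(\log n)$ & \cite{BO}\\
$O(n^{4+\epsilon})$ & $O(n^{4+\epsilon})$ & $O(\log n)$ & \cite{BMS,Wang}\\
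$O(n^5\log n)$ & $O(n^5)$ & $O(\log n)$ & Theorem~\ref{thm:main}\\
$O(n^4\log n\log^* n)$ & $O(n^4\log^* n)$ & $O(\log n)$ & Theorem~\ref{thm:improved}\\
\hline
$O(n^{3+\delta}\lambda_{65}(n^\delta)\log n)$ & $O(n^{3+\delta}\lambda_{66}(n^\delta))$ & $O(n^{1-\delta}\log n)$ & \cite{BO}\\
$O(n^{3+\delta}\log n\log^* n)$ & $O(n^{3+\delta}\log^* n)$ & $O(n^{1-\delta}\log n)$ & Theorem~\ref{thm:tradeoff}\\
\hline
\end{tabular}
\end{table}

The idea is as follows. A query has to find a best corner $u$ through which to
travel. The shortest path map of $u$ cuts $\bd\Poly$ into $O(n)$ pieces. If one
query point is fixed and the other moves along such a piece, then $u$ is better
than any given rival on an \emph{interval}, however often the route through the
rival changes. It remains to intersect intervals, that is, to take maxima and
minima of functions of one variable.

\subsection{Related Work}

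The proof in~\cite{BO} overlays the shortest path maps of all corners on
$\bd\Poly$, forms a grid of $O(n^4)$ cells, and groups the cells into blocks.
Within a block it orders the visible corners by angle, proves that bisector
curves are monotone in both coordinates, extends these curves, and bounds their
envelopes by Davenport--Schinzel sequences.

De Berg, Miltzow and Staals~\cite{BMS} reduced the space to $O(n^{4+\epsilon})$
with a multi-level search structure. Wang~\cite{Wang} obtained the same bound by
locating the combinatorial changes of the shortest path map of a source moving
along $\bd\Poly$ and recording them in a persistent structure. Both bounds rest
on the near-quadratic bound of Halperin and Sharir~\cite{HaS,Sharir} for lower
envelopes of bivariate algebraic functions. Wang also notes that brute-force
enumeration bounds the number of changes by $O(n^5)$. The present proof needs no
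grid, no multi-level structure, no envelope of surfaces, and no analysis of a
moving map.

Several of its ingredients are borrowed. The parameter square, and the
description of a region as lying between two univariate envelopes, come
from~\cite{BO}. The use of one function per corner goes back to Chiang and
Mitchell~\cite{CM}. Overlaying only a few maps at a time is a device used for the
geodesic diameter by Bae, Korman and Okamoto~\cite{BKO}.
Lemma~\ref{lemma:cross} is an instance of the classical exchange argument for
crossing paths, and is akin to the connectedness of the intervals of optimality
of Mitchell, Mount and Papadimitriou~\cite{MMP}. Our contribution is to apply it
on a whole piece of a single map, which makes the common refinement of all the
maps unnecessary.

\section{Preliminaries} \label{sec:pre}

The domain $\Poly$ is closed, connected, and bounded by disjoint simple polygons.
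Write $V$ for its set of corners and $d$ for the geodesic distance. A point $x$
\emph{sees} $y$ if $\seg{xy}\subseteq\Poly$. Laying the edges end to end as
half-open intervals gives an arc-length parameterization
$p\colon[0,L)\to\bd\Poly$. A query is a pair $(s,t)\in[0,L)^2$; if the points are
given by coordinates, planar point location finds their edges, and hence $s$ and
$t$, in $O(\log n)$ time. We draw the $t$-axis vertically. For $u\in V$ put
$d_u(t):=d(u,p(t))$.

An \emph{arc} is a continuous function on an interval (possibly a single point)
whose graph is semialgebraic of bounded description complexity. We identify it
with its graph. An arc splits into $O(1)$ constant or strictly monotone arcs, and
the common domain of two arcs splits into $O(1)$ intervals on which their
difference has constant sign ($+$, $0$ or $-$). As in~\cite{BO}, algebraic
operations on a constant number of such objects take constant time. A function
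has \emph{size} $N$ if it is given as a sorted list of $N$ arcs with disjoint
domains.

We use three standard tools, as do the earlier proofs.

\begin{description}
\item[Shortest path maps~\cite{HeS}.]
For each $u\in V$, the shortest path map of $u$ can be computed in $O(n\log n)$
time. It partitions $[0,L)$ into $O(n)$ intervals $T=[a,b)$, the \emph{pieces
of $u$}, with the following property. The set $p(T)$ lies in one edge, and some
corner $v$, the \emph{root} of $T$, sees all of $p(T)$ and satisfies
\begin{equation} \label{eq:piece}
 d_u(t)=d(u,v)+|\seg{v\,p(t)}| \qquad\text{for all } t\in T.
\end{equation}
In particular, $d_u$ is continuous from the right and has size $O(n)$. Pieces of
different corners are always regarded as different.

\item[Visibility~\cite{CM,PV}.]
With $O(n^2\log n)$ preprocessing time and space, one can decide in $O(\log n)$
time whether two points of $\Poly$ see each other.

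\item[Point location~\cite{ST}.]
A set of $N$ pairwise disjoint arcs can be stored in $O(N)$ space, in
$O(N\log N)$ time, so that the highest arc passing through or vertically below a
query point is found in $O(\log N)$ time. (The sweep of~\cite{ST} applies to arcs
because disjoint arcs never change their vertical order. One keeps a version of
the search tree for each endpoint abscissa and each open slab in between.)
\end{description}

\section{A Structure for Logarithmic Time Query} \label{sec:log}

If $p(s)$ sees $p(t)$, the segment between them answers the query. Otherwise a
shortest path passes through a corner, so
\begin{equation} \label{eq:min}
 d(p(s),p(t))=\min_{u\in V} f_u(s,t),
 \qquad\text{where } f_u(s,t):=d_u(s)+d_u(t).
\end{equation}
Given a minimizing corner $u$, two binary searches among its pieces yield the
distance, and the path can be read from the map of $u$ in constant time per edge.
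Our task is therefore to find a minimizer in~\eqref{eq:min}.

Number the corners. Say that $u$ \emph{beats} $w$ at $(s,t)$ if
$f_u(s,t)<f_w(s,t)$, or if the two values are equal and $u\le w$. At each point
exactly one corner beats all corners, itself included. We call it the
\emph{winner}.

\subsection{Reduction to intervals}

All the geometry that we need is in the next lemma.

\begin{lemma} \label{lemma:cross}
Let $u,w\in V$ and $g:=d_u-d_w$. If $t_1<t<t_2$ lie in one piece of $u$, then
$g(t)\le\max\{g(t_1),g(t_2)\}$.
\end{lemma}

\begin{proof}
Let $v$ be the root of the piece, let $q:=p(t)$ and $q_i:=p(t_i)$, and take a
shortest path from $q$ to $w$. This path meets $\seg{vq_1}\cup\seg{vq_2}$.
Indeed, if $v,q_1,q_2$ are collinear, it does so at $q$. Otherwise the triangle
$vq_1q_2$ lies in $\Poly$, because $v$ sees its base $\seg{q_1q_2}$. As the base
is part of an edge, the triangle contains no corner except on its other two
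sides, and no path in $\Poly$ can leave it except through those sides. So the
path meets one of them on its way to the corner $w$.

Let $x\in\seg{vq_i}$ be a point of the path. Adding the triangle inequalities
\[
 |\seg{vq}|\le|\seg{vx}|+d(x,q)
 \qquad\text{and}\qquad
 d(w,q_i)\le d(w,x)+|\seg{xq_i}|
\]
gives $|\seg{vq}|+d(w,q_i)\le|\seg{vq_i}|+d(w,q)$. By~\eqref{eq:piece}, this says
that $g(t)\le g(t_i)$.
\end{proof}

Let $T=[a,b)$ be a piece of $u$, let $w\in V$, and let $g=d_u-d_w$ again. For
fixed $s$, the set of all $t\in T$ at which $u$ beats $w$ is
\begin{equation} \label{eq:interval}
 I_{T,w}(s):=\{t\in T \mid g(t)\le -g(s)\},
\end{equation}
where the inequality is to be read as strict if $u>w$. By
Lemma~\ref{lemma:cross}, this set is an interval. Let $\ell_{T,w}(s)$ and
$r_{T,w}(s)$ be its infimum and supremum, taken to be $b$ and $a$, respectively,
if it is empty. Define
\[
 \ell_T(s):=\max_{w\in V}\ell_{T,w}(s)
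 \qquad\text{and}\qquad
 r_T(s):=\min_{w\in V}r_{T,w}(s).
\]

\begin{lemma} \label{lemma:partition}
For every query $(s,t)$, exactly one piece $T$, among the pieces of all corners,
satisfies $\ell_T(s)\le t<r_T(s)$. The corner $u$ to which $T$ belongs minimizes
$f_u(s,t)$.
\end{lemma}

\begin{proof}
For a piece $T$ of $u$, the interval $I_T(s):=\bigcap_w I_{T,w}(s)$ is the part
of $T$ on which $u$ is the winner. These finitely many intervals partition
$[0,L)$, so exactly one of them contains $t+\eta$ for all small $\eta>0$. This
condition on $T$ is equivalent to $\ell_{T,w}(s)\le t<r_{T,w}(s)$ for all $w$,
that is, to $\ell_T(s)\le t<r_T(s)$. It implies
$f_u(s,t+\eta)\le f_w(s,t+\eta)$ for all $w$ and all small $\eta>0$, and
continuity from the right gives $f_u(s,t)\le f_w(s,t)$.
\end{proof}

\subsection{$O(n^5)$-space structure}

We now compute the endpoints of these intervals as functions of $s$, looking at
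only two maps at a time.

\begin{lemma} \label{lemma:pair}
Fix $u,w\in V$. The functions $\ell_{T,w}$ and $r_{T,w}$, over all pieces $T$ of
$u$, have total size $O(n^2)$ and can be computed in $O(n^2)$ time.
\end{lemma}

\begin{proof}
Merge the pieces of $u$ and $w$, and so write $g=d_u-d_w$ as a list of $O(n)$
constant or strictly monotone arcs, each defined within one piece of $u$. Let
$m_T$ of them lie over the piece $T=[a,b)$; then $\sum_T m_T=O(n)$.
By~\eqref{eq:interval},
\[
 \ell_{T,w}(s)=\varphi(-g(s)),
 \qquad\text{where } \varphi(y):=\inf\{t\in T\mid g(t)\le y\},
\]
with strict inequality if $u>w$, and with $\inf\emptyset=b$.

Mark on the $y$-axis the heights of the endpoints of these $m_T$ arcs. For each
open gap left by the marks, an arc lies above the gap, lies below it, or passes
through all of it. The first arc that does not lie above determines $\varphi$ on
the gap: $\varphi$ is the inverse of this arc if the arc descends through the
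gap, and is the left end of its domain otherwise. If there is no such arc,
$\varphi=b$ on the gap. Thus $\varphi$ has one arc per gap and one per mark.
Scanning the $m_T$ arcs for each gap and mark finds $\varphi$ in
$O(m_T^2)=O(nm_T)$ time.

Each of the $O(n)$ arcs of $-g$ is monotone, so the preimage under it of a gap or
a mark is an interval. Hence $\ell_{T,w}$ has size $O(nm_T)$ and can be written
down in $O(nm_T)$ time. The same holds for $r_{T,w}$ by symmetry. Now sum over
$T$.
\end{proof}

For the maxima and minima, the most naive bound is enough.

\begin{lemma} \label{lemma:max}
The maximum, or minimum, of $k$ functions on $[0,L)$ of total size $N$ has size
$O(kN)$ and can be computed in $O(kN)$ time.
\end{lemma}

\begin{proof}
For two functions of sizes $N_i$ and $N_j$, there are $O(N_i+N_j)$ points at
which an arc ends or the sign of their difference changes. Over all pairs this
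gives $O(kN)$ points, and between consecutive ones the maximum follows a single
input arc. To compute it, recurse on two halves of the family and merge the
results by a linear scan, resolving ties by index and joining consecutive parts
of the same input arc. By the size bound, the merges at depth $j$ take
$O(kN/2^j)$ time in total.
\end{proof}

Since $\lambda_c(n)\ge n$, the following contains the main theorem of Bae and
Okamoto~\cite[Theorem~2]{BO}.

\begin{theorem} \label{thm:main}
For a polygonal domain $\Poly$ with $n$ corners, a structure of size $O(n^5)$ can
be built in $O(n^5\log n)$ time that answers shortest path queries between two
points of $\bd\Poly$ in $O(\log n)$ time.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lemma:pair} to all $n^2$ pairs of corners. The resulting
functions $\ell_{T,w}$ and $r_{T,w}$ have total size $O(n^4)$. By
Lemma~\ref{lemma:max} with $k=n$, all the functions $\ell_T$ and $r_T$ are
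obtained in $O(n^5)$ time and have total size $O(n^5)$. For each piece $T$, scan
$\ell_T$ and $r_T$ together, keep the parts of $\ell_T$ on which $\ell_T<r_T$,
and label them with the corner to which $T$ belongs.

By Lemma~\ref{lemma:partition}, for each $s$ the nonempty intervals
$[\ell_T(s),r_T(s))$ partition $[0,L)$. The $O(n^5)$ arcs that we kept trace the
lower ends of these intervals, so they are pairwise disjoint. Store them for
point location. Given $(s,t)$, the highest arc through or below it marks the
lower end of the interval containing $t$. By the same lemma, its label is a
minimizer in~\eqref{eq:min}.
\end{proof}

\subsection{A sharper analysis}

The structure just built is smaller than Lemma~\ref{lemma:max} suggests. Recall
that $\lambda_c(N)$ is the greatest length of a sequence over $N$ symbols with no
two equal neighbors and no alternating subsequence
$\alpha,\beta,\alpha,\beta,\dots$ of length $c+2$. Szemer\'edi~\cite{Sz} proved
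that $\lambda_c(N)=O(N\log^* N)$ for every fixed $c$; see~\cite{SA} for finer
bounds and for the standard application that follows.

\begin{theorem} \label{thm:improved}
The structure of Theorem~\ref{thm:main} has size $O(n^4\log^* n)$ and is built in
$O(n^4\log n\log^* n)$ time.
\end{theorem}

\begin{proof}
In Lemma~\ref{lemma:max}, list the input arcs as they appear along the maximum.
For any two arcs, $[0,L)$ splits into $O(1)$ intervals on each of which one of
the two is undefined or their difference has constant sign. On such an interval
at most one of the two appears. So alternations in the list have bounded length,
and the maximum has size at most $\lambda_c(N)=O(N\log^* N)$ for an absolute
constant $c$. This also holds for each subfamily in the recursion, which
therefore takes $O(N\log^* N\log k)$ time.

In the proof of Theorem~\ref{thm:main} we have $k=n$, and the values of $N$ sum
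to $O(n^4)$. Hence $O(n^4\log^* n)$ arcs are kept, and they are computed and
stored in $O(n^4\log n\log^* n)$ time.
\end{proof}

\section{Trading Query Time for Space} \label{sec:tradeoff}

As in~\cite{CM,BO}, a tradeoff results from dividing the corners into groups.

\begin{theorem} \label{thm:tradeoff}
For $0<\delta\le1$, shortest path queries between two points of $\bd\Poly$ can be
answered in $O(n^{1-\delta}\log n)$ time with $O(n^{3+\delta}\log^* n)$ space and
$O(n^{3+\delta}\log n\log^* n)$ preprocessing time.
\end{theorem}

\begin{proof}
Divide $V$ into $O(n^{1-\delta})$ groups of $O(n^\delta)$ corners. For each group
$U$, carry out the construction of Section~\ref{sec:log} with $u$ and $w$ ranging
over $U$ only. The resulting structure finds $\min_{u\in U}f_u(s,t)$ in
$O(\log n)$ time. Lemma~\ref{lemma:pair} is now applied to $O(n^{2\delta})$
pairs, so the structure has size $O(n^{2+2\delta}\log^* n)$, and its construction
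time is larger by a factor $O(\log n)$. A query tests visibility and then takes
the best answer over all groups.
\end{proof}

\section{Concluding Remarks} \label{sec:conclusion}

The exponent $4$ has a plain explanation: there are $n^2$ pairs of corners, and
comparing one pair takes $O(n^2)$ arcs. We do not know whether logarithmic query
time is possible with substantially less space.

Lemma~\ref{lemma:cross} uses the obstacle behind the base of the triangle, which
keeps a path from escaping on that side. For this reason our proof does not carry
over verbatim to query points on segments in the interior of $\Poly$, a further
variant considered in~\cite{BO}. It would be interesting to find a substitute for
the lemma when the query points range over the whole domain.

\end{document}
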